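\documentclass{article}

\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}
\newcommand\bp{\noindent{\it Proof.}\ }
\newcommand\K{{\cal K}}
\newcommand\Z{\mathbb{Z}_2}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Rigidity of tensor cones of positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider families of mapping cones which are closed under tensor products. We find an open set of maps, containing interior points of the PPT cone, such that each family meeting it either consists of PPT maps, or equals the completely positive or the copositive maps. This gives an open set of PPT states each of which activates every NPT state of every dimension, and an open set, crossing the PPT boundary, in which every NPT state is distillable.
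\end{abstract}

\section*{Introduction}

Mapping cones were introduced by St{\o}rmer in \cite{st86}. In \cite{st08} he described their duals, and he identified the dual of the decomposable maps with the cone $P$ of maps which are both completely positive and copositive, i.e.\ the maps corresponding to PPT states. The cone $P$, like the cones $CP$ and $Cop$ of completely positive and copositive maps, is closed under tensor products. Two central problems ask what other cones have this property. The first is the distillability problem, since by \cite{HHH98} a state is undistillable if and only if all tensor powers of the corresponding map are 2-copositive. The second is whether a map whose tensor powers are all positive must belong to $CP$ or $Cop$, see \cite{MRW}. Recently Faisal \cite{F} proved the conjecture of \cite{DSSTT,DCLB} that undistillable NPT states exist, by showing that one can cross the boundary of $P$ at certain separable states without becoming distillable.

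We shall show that another part of the boundary behaves in the opposite way. Our main result exhibits an open set $U$ of maps, containing interior points of $P$, such that a tensor closed family of mapping cones which meets $U$ is either contained in $P$ or equal to $CP$ or $Cop$. It follows that on $U$ the PPT criterion decides distillability, and that a map in $U$ with positive tensor powers is completely positive or copositive. In both statements no bounded number of tensor factors suffices. It also follows that each PPT state in $U$ makes every NPT state distillable.

Activation by PPT states was discovered in \cite{HHH99}. Eggeling, Vollbrecht, Werner and Wolf \cite{EVWW} showed that every NPT state can be activated, and Vollbrecht and Wolf \cite{VW} found, for each dimension, a PPT state which activates all NPT states of that dimension from a single copy. Watrous \cite{W} gave a one parameter family of distillable states which require arbitrarily many copies. These constructions use exact identities, and a single copy universal activator necessarily lies on the boundary of $P$, see section 4. The new point here is stability: the activator may carry a fixed amount of arbitrary noise, while the state to be activated is arbitrarily close to $P$. We obtain this by a fault tolerance argument in the tradition of \cite{vN,MS,K}, combined with the random cluster representation of \cite{FK,ES}.

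We do not settle the problem of \cite{MRW} outside $U$. The dimension in which we construct $U$ is very large, and we have not tried to reduce it. If stability is not required, dimension three suffices, as we show at the end by means of a matrix from \cite{st82}.

\section{Tensor cones}

All Hilbert spaces are finite dimensional and have a fixed orthonormal basis $(e_i)$, with matrix units $(e_{ij})$ and transpose map $t$. Tensor products are given the product basis. All linear maps between matrix algebras are assumed to preserve adjoints, and topological terms refer to the real vector space of such maps. We write $\iota$ for the identity map and put
$$
p=\sum_{ij}e_{ij}\otimes e_{ij},\qquad F=\sum_{ij}e_{ij}\otimes e_{ji},\qquad x^{\Gamma}=\iota\otimes t\,(x).
$$
Thus $F$ is the flip, and $F^\Gamma=p$. A map $\phi\colon B(H)\to B(L)$ will be identified with its Choi matrix $C_\phi=\iota\otimes\phi\,(p)\in B(H\otimes L)$. Then $t\circ\phi$ corresponds to $C_\phi^\Gamma$, and $\phi\otimes\psi$ corresponds to $C_\phi\otimes C_\psi$ with the factors regrouped. The map $\phi$ is completely positive if and only if $C_\phi\geq0$, \cite{C}. It is $r$-positive if and only if $\langle C_\phi\xi,\xi\rangle\geq0$ for all $\xi$ of rank at most $r$, i.e.\ for all sums of $r$ product vectors. As in \cite{st08} we call $\phi$ \textit{copositive} if $t\circ\phi$ is completely positive, and we call it \textit{$r$-copositive} if $t\circ\phi$ is $r$-positive.

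A \textit{tensor cone} $\K$ assigns to each pair $H,L$ a closed convex cone $\K(H,L)$ of positive maps of $B(H)$ into $B(L)$, such that $\K(\C,\C)\neq0$ and
$$
\alpha\circ\phi\circ\beta\in\K,\qquad \phi\otimes\psi\in\K
$$
whenever $\phi,\psi\in\K$ and $\alpha,\beta$ are completely positive. For Choi matrices the first condition says that $(a\otimes b)x(a\otimes b)^*\in\K$ if $x\in \K$ and $a,b$ are linear operators. In particular $\K$ contains all separable operators, and each $\K(H,H)$ is a mapping cone. Examples are $CP$, $Cop$ and $P=CP\cap Cop$. If $\K$ is a tensor cone, so is $\K^\Gamma=\{t\circ\phi:\phi\in\K\}$.

Let $S$ be a set of maps such that all products $\phi_1\otimes\cdots\otimes\phi_k$ with $\phi_i\in S$ are positive. The closed convex cones spanned by the maps $\alpha\circ(\phi_1\otimes\cdots\otimes\phi_k)\circ\beta$, where $k\geq0$ and $\alpha,\beta\in CP$, form the tensor cone \textit{generated} by $S$. If all the products are 2-positive (resp.\ 2-copositive), then so is every map in this cone.

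\begin{thm}\label{main}
Let $n\geq 3\cdot10^{18}$. There is an open set $U$ of maps of $M_n$ into itself, containing interior points of $P$, such that every tensor cone $\K$ which meets $U$ satisfies one of the following conditions.
\enu{i} $\K\subset P$.
\enu{ii} $\K=CP$.
\enu{iii} $\K=Cop$.
\end{thm}

We shall see in section 4 that $U$ crosses the boundaries of both $CP$ and $Cop$, so the next corollary is not vacuous.

\begin{cor}\label{local}
Let $\phi\in U$. Then
\enu{i} $\phi^{\otimes k}$ is 2-copositive for all $k$ if and only if $\phi\in Cop$.
\enu{ii} $\phi^{\otimes k}$ is 2-positive for all $k$ if and only if $\phi\in CP$.
\enu{iii} $\phi^{\otimes k}$ is positive for all $k$ if and only if $\phi\in CP\cup Cop$.

\smallskip\noindent
In particular a state whose density matrix lies in $U$ is distillable if and only if it is not PPT.
\end{cor}
\bp
The conditions on the right are sufficient because $CP$ and $Cop$ are tensor cones. For necessity apply Theorem \ref{main} to the tensor cone generated by $\phi$. This gives (iii). In case (i) the cone consists of 2-copositive maps, so it does not contain the identity map of $M_2$. It is therefore different from $CP$, hence contained in $Cop$. Case (ii) is symmetric. The last statement follows from (i) and the criterion of \cite{HHH98}.

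\begin{cor}\label{act}
Let $\phi\in U\cap P$, and let $\psi\colon B(H)\to B(L)$, where $H$ and $L$ are arbitrary. Then the following conditions are equivalent.
\enu{i} $\psi$ is copositive.
\enu{ii} $\phi^{\otimes j}\otimes\psi^{\otimes k}$ is 2-copositive for all $j,k\geq0$.

\smallskip\noindent
In particular, if $\sigma$ is a PPT state in $U$, then $\sigma\otimes\rho$ is distillable for every NPT state $\rho$.
\end{cor}
\bp
Clearly (i) implies (ii). If (ii) holds, the tensor cone generated by $\phi$ and $\psi$ meets $U$ and is different from $CP$, so it is contained in $Cop$. For the last statement note that $\sigma^{\otimes j}\otimes\rho^{\otimes k}$ is obtained from a tensor power of $\sigma\otimes\rho$ by taking partial traces.

\medskip
The proof of Theorem \ref{main} occupies the next two sections. We shall recognize $CP$ by the following form of the distillation theorem for two qubits.

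\begin{lem}\label{qubit}
If a tensor cone $\K$ contains the operator $1-\lambda F$ on $\C^2\otimes\C^2$ for some $\lambda>1/2$, then $\K=CP$.
\end{lem}
\bp
Since $\K$ consists of positive maps, $\lambda\leq1$. After normalization the operator is a Werner state with singlet fidelity $(1+\lambda)/(4-2\lambda)>1/2$. By \cite{BBPSSW}, local operations and postselection applied to copies of such a state produce states converging to a maximally entangled state on $\C^2\otimes\C^2$. Hence $\K$ contains the identity map of $M_2$. Taking tensor powers and compositions we get $CP\subset\K$. If $\phi\in\K$, then $\iota\otimes\phi\in\K$ is positive for every identity map $\iota$, so $\phi\in CP$.

\section{Flip functions}

In this section we reduce Theorem \ref{main} to a statement about functions of finitely many variables in $\Z=\{0,1\}$. Let $H=H_1\otimes\cdots\otimes H_m$. For $s\in\Z^m$ let $F_s$ be the unitary on $H\otimes H$ which interchanges the two copies of $H_i$ for those $i$ with $s_i=1$. The \textit{flip function} of a self-adjoint $x\in B(H\otimes H)$ is
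$$
w_x(s)=Tr(xF_s),\qquad s\in\Z^m.
$$
For a tensor cone $\K$ we let $W(\K)$ consist of all pointwise limits of flip functions of elements of $\K$, the spaces $H_i$ being allowed to vary. We write $\delta_s$ for the characteristic function of the point $s$. A function $w$ of one variable is written $(w(0),w(1))$.

Parts (iii) and (iv) of the next lemma are the operations which define functional clones in \cite{BDGJM}.

\begin{lem}\label{clone}
Let $\K$ be a tensor cone and $W=W(\K)$.
\enu{i} $W$ is closed under linear combinations with nonnegative coefficients.
\enu{ii} $W$ contains $(1,1)$, $(1,0)$, and the equality function $\delta_{00}+\delta_{11}$.
\enu{iii} The product of two functions in $W$, which may have some variables in common, belongs to $W$.
\enu{iv} Summing a function in $W$ over one variable gives a function in $W$.
\enu{v} If $\K\not\subset Cop$, then $(1,-q)\in W$ for some $0<q<1$.
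\enu{vi} If $(1,-c)\in W$ for some $c>1/2$, then $\K=CP$.
\end{lem}
\bp
By continuity it suffices in (i), (iii) and (iv) to consider flip functions of elements of $\K$.

(i) The function $w_x$ is unchanged if both copies of $H_i$ are embedded in a larger space by the same isometry. We may therefore assume that the operators to be added act on the same space.

(ii) The first two functions come from $e_{11}\otimes e_{11}$ and $e_{11}\otimes e_{22}$. Let $\rho$ be the projection onto a maximally entangled vector in $H=\C^D\otimes\C^D$. The operator $\rho\otimes\rho$ on $H\otimes H$ is separable. Its flip function is $1$ at $00$ and $11$, and $1/D$ at $01$ and $10$. Now let $D\to\infty$.

(iii) By inserting factors $\C$ we may assume that $w_x$ and $w_{x'}$ have the same variables. Then $w_xw_{x'}$ is the flip function of $x\otimes x'$ with respect to the factors $H_i\otimes H_i'$.

(iv) Compress both copies of $H_i$ to the same unit vector $v$, and average over $v$. The resulting operator on the remaining factors belongs to $\K$. Since
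$$
\int vv^*\otimes vv^*\,dv=\frac{1+F}{D(D+1)},\qquad D=\dim H_i,
$$
its flip function is a positive multiple of $\sum_{s_i}w_x(s)$.

(v) Choose $y\in\K(H,L)$ and $\xi$ with $\langle y^\Gamma\xi,\xi\rangle<0$. Write $\xi=\sum_i ae_i\otimes e_i$ with $a\colon L\to H$, and let $z=(a^*\otimes1)y(a\otimes1)\in\K(L,L)$. Then
$$
Tr(zF)=Tr(z^\Gamma p)=\langle y^\Gamma\xi,\xi\rangle<0.
$$
Add a large multiple of $(1,0)$ to $w_z$ and normalize.

(vi) After a small change of $c$ there is $x\in\K(\C^D,\C^D)$, $D\geq2$, with $Tr(x)=1$ and $Tr(xF)=-c$. The average of $(u\otimes u)x(u\otimes u)^*$ over the unitary group belongs to $\K$, has the same flip function, and is a linear combination of $1$ and $F$. It is therefore a positive multiple of $1-\lambda F$, where $\lambda=(1+cD)/(D+c)$. Since $(2c-1)D+2-c\geq3c>0$, we have $\lambda>1/2$. Compress to $\C^2\otimes\C^2$ and use Lemma \ref{qubit}.

\medskip
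From now on $\eps=10^{-5}$. We let
$$
E=\{s\in\Z^3: s_1+s_2+s_3=0\},
$$
and denote by $\chi$ the characteristic function of $E$. If $\chi$ and $(1,-q)$ belong to $W(\K)$, we may multiply $\chi$ by $(1,-q)$ in two of its variables and sum over them. This gives $(1+q^2,-2q)$, and by iteration we reach the situation of Lemma \ref{clone}(vi). The argument breaks down if $\chi$ is replaced by an approximation whose error exceeds $q$. The next theorem says that the conclusion nevertheless remains true.

\begin{thm}\label{parity}
Let $\K$ be a tensor cone, and suppose that $W(\K)$ contains a function $w$ with $|w(s)-\chi(s)|<\eps$ for all $s\in\Z^3$. Then either $\K\subset Cop$ or $\K=CP$.
\end{thm}

This will be proved in section 3. We first deduce the main theorem from it.

\medskip
Proof of Theorem \ref{main}.

Let $U_0$ be the set of maps $\phi$ on $M_n$ for which there are a space $H=H_1\otimes H_2\otimes H_3$ and operators $a,b\colon\C^n\to H$ such that the flip function of $(a\otimes b)C_\phi(a\otimes b)^*$ differs from $\chi$ by less than $\eps$ everywhere. Put
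$$
U=\{\phi:\phi\in U_0 \mbox{ and } t\circ\phi\in U_0\}.
$$
This is an open set. If $\K$ meets $U$, then Theorem \ref{parity} applies to both $\K$ and $\K^\Gamma$. Hence if $\K$ is neither $CP$ nor $Cop$, then $\K\subset Cop\cap CP=P$.

It remains to find an interior point of $P$ in $U$. Let $d=10^6$, and let $\rho_\pm=(1\pm F)/(d(d\pm1))$ on $\C^d\otimes\C^d$. Then $Tr(\rho_\pm)=1$ and $Tr(\rho_\pm F)=\pm1$. The positive operator
$$
x_0=\frac12\Big((1+\eps)\rho_+^{\otimes3}+\rho_-^{\otimes3}\Big)
$$
therefore has flip function $\chi+\eps/2$. The operator $\rho_\pm^\Gamma$ equals $\pm1/d$ on the range of $p$, and $1/(d(d\pm1))$ on its orthogonal complement. So the eigenvalues of $x_0^\Gamma$ are
$$
\frac1{2d^3}\Big((1+\eps)(d+1)^{j-3}+(-1)^j(d-1)^{j-3}\Big),\qquad j=0,1,2,3.
$$
They are strictly positive, because $1+\eps>(d+1)^2/(d-1)^2$. Adding a small positive multiple of $1$ to $x_0$, we get an operator $x$ such that $x$ and $x^\Gamma$ are positive and invertible, and $|w_x-\chi|<\eps$.

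Partition the basis of $\C^n$ so that $\C^n=L_1\oplus\cdots\oplus L_5$, where $L_1$ and $L_2$ have dimension $d^3$, and $L_3$ and $L_4$ have dimension $3$. For real $\lambda,\mu$ let $\phi_{\lambda,\mu}$ be the map whose Choi matrix is block diagonal with respect to the spaces $L_i\otimes L_j$, with blocks
$$
x,\qquad x^\Gamma,\qquad 1-\lambda F,\qquad 1-\mu p
$$
on $L_1\otimes L_1,\dots,L_4\otimes L_4$ respectively, and $1$ on all the others. The operation $\Gamma$ acts on each block separately. The first two blocks show that $\phi_{\lambda,\mu}\in U$ for all $\lambda,\mu$. The Choi matrix of $\phi_{0,0}$ and its partial transpose are positive and invertible, so $\phi_{0,0}$ is an interior point of $P$. This proves the theorem.

\section{Networks}

To prove Theorem \ref{parity} we shall multiply many copies of $w$ according to a graph which tolerates a small proportion of defective vertices.

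A \textit{network} is a finite graph in which each vertex has three incident edges and is labelled either \textit{sum} or \textit{copy}. An edge either joins two distinct vertices, and is then called \textit{inner}, or has only one end, and is then called a \textit{leg}. A \textit{flow} is a function $f$ from the edges to $\Z$ whose three values add up to $0$ at each sum vertex and are equal at each copy vertex. A \textit{coflow} is defined in the same way with the two labels interchanged. This is the duality of normal graphs in \cite{Fo}. At any vertex, a triple satisfying the flow condition is orthogonal over $\Z$ to a triple satisfying the coflow condition.

A function on the edges \textit{meets} a vertex if it is nonzero on some incident edge. If some vertices and legs are marked, we say that the function \textit{avoids the marks} if it meets no marked vertex and vanishes on all marked legs.

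\begin{lem}\label{step}
For every network $G$ there is a network $G^+$ with the same legs, and a partition of the vertices of $G^+$ into blocks, with the following properties.
\enu{i} There is one block, of at most $64$ vertices, for each vertex of $G$, and one block, of at most $9$ vertices, for each leg.
\enu{ii} Let some vertices and legs of $G^+$ be marked. Mark a vertex of $G$ if its block contains at least two marked vertices. Mark a leg of $G$ if it is marked in $G^+$ or its block contains a marked vertex. Then for each flow (resp.\ coflow) of $G$ avoiding the marks there is a flow (resp.\ coflow) of $G^+$ avoiding the marks and having the same values on the legs.
\end{lem}
\bp
We first define a network $D(G)$. Each vertex $v$ is replaced by two vertices $(v,1),(v,2)$ with the label of $v$. For each inner edge $e$ with ends $u,v$ we add four sum vertices $(e,u,i),(e,v,i)$, $i=1,2$. We join $(u,i)$ to $(e,u,i)$, $(v,i)$ to $(e,v,i)$, and $(e,u,i)$ to $(e,v,j)$ for all $i,j$. For each leg $e$ at $v$ we add one sum vertex $[e]$, which is joined to $(v,1)$ and $(v,2)$ and carries the leg $e$. The $i$-th \textit{strand} of $v$ consists of $(v,i)$ and the vertices $(e,v,i)$. It has at most $4$ vertices. The strands and the vertices $[e]$ partition the vertices of $D(G)$.

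Let $f$ be a flow of $G$, and choose a strand $i(v)$ for each $v$. Over each inner edge $e$ with ends $u,v$ there is then the path
$$
(u,i(u)),\quad (e,u,i(u)),\quad (e,v,i(v)),\quad (v,i(v)),
$$
and over each leg $e$ at $v$ there is the path from $(v,i(v))$ through $[e]$ to the leg. Give the edges of this path the value $f(e)$, and give all other edges the value $0$. This is a flow of $D(G)$. It meets only the chosen strands of vertices met by $f$, and the vertices $[e]$ with $f(e)=1$.

If $c$ is a coflow of $G$, give every edge lying over $e$ the value $c(e)$. This is a coflow of $D(G)$. It meets only the two strands of vertices met by $c$, and the vertices $[e]$ with $c(e)=1$.

Define $D'(G)$ in the same way, except that the added vertices are copy vertices. The last two paragraphs then hold with flows and coflows interchanged. Let $G^+=D'(D(G))$. The block of a vertex $v$ of $G$ is the union of the strands in $G^+$ of the at most $8$ vertices in the two strands of $v$. The block of a leg $e$ consists of the two strands of $[e]$ and the vertex of $G^+$ which carries $e$. This gives (i).

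Let $f$ be a flow of $G$ avoiding the marks. If $f$ meets $v$, then the block of $v$ contains at most one marked vertex, so we can choose a strand of $v$ over which no vertex of $G^+$ is marked. Lift $f$ to $D(G)$ with these choices, and then to $G^+$. The result avoids the marks, since the blocks of legs with $f(e)=1$ contain no marked vertex.

If $c$ is a coflow avoiding the marks, lift it first to $D(G)$. Each vertex of $D(G)$ met by the lift has at most one marked vertex of $G^+$ in its two strands. So we can lift further to $G^+$ by choosing strands without marks, and again the result avoids the marks. This proves (ii).

\begin{lem}\label{reliable}
For every network $G$ there is a network $G^*$ with the same legs, and a rule which assigns to each set of marked vertices of $G^*$ a set of marked vertices and legs of $G$, with the following properties.
\enu{i} For each flow (resp.\ coflow) of $G$ avoiding the marks there is a flow (resp.\ coflow) of $G^*$ avoiding the marks and having the same values on the legs.
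\enu{ii} Suppose the vertices of $G^*$ are marked independently with probabilities at most $16\eps$. Then the legs of $G$ are marked independently with probabilities at most $0.01$, and the probability that some vertex of $G$ is marked is at most $0.01$.
\end{lem}
\bp
The blocks in Lemma \ref{step} are disjoint. Hence, if the vertices and legs of $G^+$ are marked independently with probabilities at most $\alpha$ and $\beta$ respectively, then those of $G$ are marked independently with probabilities at most
$$
{64\choose2}\alpha^2=2016\,\alpha^2\qquad\mbox{and}\qquad\beta+9\alpha.
$$
If $\alpha\leq16\eps$ then $2016\,\alpha^2\leq\alpha/2$. Let $G^*$ be obtained from $G$ by applying Lemma \ref{step} $l$ times, with no leg of $G^*$ marked. Then (i) holds. A vertex of $G$ is marked with probability at most $2^{-l}\cdot16\eps$, and a leg with probability at most $9\cdot2\cdot16\eps<0.01$. Thus (ii) holds when $l$ is large.

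\medskip
We also need a standard coupling.

\begin{lem}\label{couple}
Let $\omega_1,\dots,\omega_N$ be random variables with finitely many values, and let $A_j$ be an event determined by $\omega_j$. Suppose that the conditional probability of $A_j$, given all the other variables, is always at most $\alpha_j<1$. Then, using additional randomness, one can define independent events $B_j\supset A_j$ with probabilities $\alpha_j$.
\end{lem}
\bp
The conditional probability $\beta_j$ of $A_j$ given $\omega_1,\dots,\omega_{j-1}$ is at most $\alpha_j$. Let $B_j$ occur if $A_j$ does, and otherwise with probability $(\alpha_j-\beta_j)/(1-\beta_j)$, using a new independent random number. Given the earlier variables and the earlier random numbers, $B_j$ has probability $\alpha_j$. Hence the events $B_j$ are independent.

\medskip
Proof of Theorem \ref{parity}.

Let $W=W(\K)$, and suppose $\K\not\subset Cop$. By Lemma \ref{clone}(v), $(1,-q)\in W$ for some $0<q<1$. We shall construct a function to which Lemma \ref{clone}(vi) applies.

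We first replace $w$ by a more convenient function. On $\Z^3$ the functions $\delta_0$ and $\delta_0+\delta_s$, $s\neq0$, are products of the functions in Lemma \ref{clone}(ii), so they belong to $W$. For $s\neq0$ put $c_s=\chi(s)+\eps-w(s)\in[0,2\eps]$. The function $w+\sum_{s\neq0}c_s(\delta_0+\delta_s)$ equals $\chi+\eps$ outside $0$, and is at most $1+15\eps$ at $0$. Adding a nonnegative multiple of $\delta_0$ we obtain
\begin{equation}\label{g}
g=14\eps\,\delta_0+\chi+\eps\in W.
\end{equation}

Next we choose the network. If $m$ is the least integer with $m\geq5/(q\cdot0.99^k)$, then $m\cdot0.01^k\to0$ as $k\to\infty$. So we can fix integers $k,m\geq2$ with
\begin{equation}\label{mk}
mq\cdot0.99^k\geq5,\qquad m\cdot0.01^k\leq0.01.
\end{equation}
Take a tree of sum vertices with $m+1$ outer edges. Keep one of them as a leg $\ell_0$. For $i=1,\dots,m$ attach to the $i$-th of the others a tree of copy vertices with $k$ legs $\ell_{i1},\dots,\ell_{ik}$. The resulting network $G$ has the following two properties.
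\enu{a} For each $i$ there is a flow which is $1$ on $\ell_0,\ell_{i1},\dots,\ell_{ik}$ and $0$ on the other legs.
\enu{b} For each choice of $j(1),\dots,j(m)$ there is a coflow which is $1$ on $\ell_0$ and on the legs $\ell_{i\,j(i)}$, and $0$ on the other legs.

\smallskip\noindent
For (a) use the $i$-th copy tree together with the path joining it to $\ell_0$. For (b) use the sum tree together with one path in each copy tree.

Let $G^*$ be given by Lemma \ref{reliable}. Let $V$ be the vector space of functions $f$ from the edges of $G^*$ to $\Z$ which satisfy the flow condition at all copy vertices, and for which $f(\ell_{i1})=\cdots=f(\ell_{ik})$ for each $i$. Denote this common value by $f_i$, and put $f_0=f(\ell_0)$. Write $f|_v\in\Z^3$ for the values of $f$ at a vertex $v$. Define
$$
h(s)=\sum_{f\in V,\ f_0=s}\ \prod_{v}g(f|_v)\prod_{i=1}^m(-q)^{f_i},\qquad s\in\Z,
$$
where $v$ runs through the sum vertices of $G^*$. This function arises from a product of copies of $g$, $(1,-q)$ and the equality function by summation over all variables but one. Hence $h\in W$.

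We now express $h$ as an expectation. A \textit{configuration} $\omega$ assigns a subspace $\omega_v$ of $\Z^3$ to each sum vertex $v$, and a subspace $\omega_i$ of $\Z$ to each $i=1,\dots,m$. The choices for $\omega_v$ are $0$, $E$ and $\Z^3$, with weights $14\eps$, $1$ and $\eps$. The choices for $\omega_i$ are $0$ and $\Z$, with weights $1-q$ and $q$. Let $\pi(\omega)$ be the product of the weights, and let
$$
V_\omega=\{f\in V: f|_v\in\omega_v \mbox{ and } f_i\in\omega_i \mbox{ for all } v \mbox{ and } i\}.
$$
Choose $\omega$ with probability $\pi(\omega)|V_\omega|/Z$, where $Z=\sum_\omega\pi(\omega)|V_\omega|$, and then choose $f$ uniformly in the subspace $V_\omega$. By (\ref{g}) the probability of a given $f\in V$ is $Z^{-1}\prod_vg(f|_v)\prod_iq^{f_i}$. Therefore
\begin{equation}\label{h}
h(s)=Z\cdot\mathbb{E}\Big((-1)^{f_1+\cdots+f_m}\,1_{\{f_0=s\}}\Big).
\end{equation}

Fix all coordinates of $\omega$ except $\omega_v$. Changing $\omega_v$ from $E$ to $0$ does not increase $|V_\omega|$, and changing it from $E$ to $\Z^3$ at most doubles $|V_\omega|$. Thus the conditional probability that $\omega_v\neq E$ is at most $14\eps+2\eps=16\eps$. Similarly, changing $\omega_i$ from $0$ to $\Z$ does not decrease $|V_\omega|$, so the conditional probability that $\omega_i=0$ is at most $1-q$. By Lemma \ref{couple} we can mark each sum vertex of $G^*$ with probability $16\eps$, and declare each index $i$ \textit{open} with probability $q$, all independently, in such a way that
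$$
\omega_v=E \mbox{ if $v$ is not marked},\qquad \omega_i=\Z \mbox{ if $i$ is open}.
$$
Copy vertices are not marked. Since the construction uses only $\omega$ and independent random numbers, $f$ is still uniform in $V_\omega$ given $\omega$, the marks and the open indices. Transfer the marks to $G$ as in Lemma \ref{reliable}, and let $A$ be the event that
\enu{A1} neither $\ell_0$ nor any vertex of $G$ is marked,
\enu{A2} for each $i$ at least one of the legs $\ell_{i1},\dots,\ell_{ik}$ is not marked,
\enu{A3} for some open $i$ none of the legs $\ell_{i1},\dots,\ell_{ik}$ is marked.

\smallskip\noindent
By Lemma \ref{reliable}(ii) and (\ref{mk}), the probability $\theta$ that $A$ fails satisfies
$$
\theta\leq0.02+m\cdot0.01^k+(1-q\cdot0.99^k)^m\leq0.03+e^{-5}<0.04.
$$

Suppose $A$ occurs. By (A1), (A2), (b) and Lemma \ref{reliable}(i), there is a coflow $c$ of $G^*$ avoiding the marks which is $1$ on $\ell_0$ and on exactly one leg $\ell_{ij}$ for each $i$. Every $f\in V_\omega$ satisfies the flow condition at the vertices which are not marked, and $c$ vanishes at the marked ones. Hence $f|_v$ and $c|_v$ are orthogonal at every vertex of $G^*$. When we add these relations each inner edge occurs twice, so we get
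$$
f_0=f_1+\cdots+f_m\quad\mbox{in }\Z,\qquad\mbox{for all } f\in V_\omega.
$$
By (A1), (A3), (a) and Lemma \ref{reliable}(i), there is a flow of $G^*$ avoiding the marks which is $1$ on $\ell_0,\ell_{i1},\dots,\ell_{ik}$ for one open $i$, and $0$ on the other legs. It vanishes at the marked vertices, so it belongs to $V_\omega$. Thus $f\mapsto f_0$ is a nonzero linear functional on $V_\omega$, and it takes each of its two values with probability $1/2$.

It follows that $A$ contributes $(-1)^s(1-\theta)/2$ to the expectation in (\ref{h}). Its complement contributes at most $\theta$ in absolute value. Therefore
$$
0.44\,Z\leq h(0)\leq0.52\,Z,\qquad h(1)\leq-0.44\,Z.
$$
So $h/h(0)=(1,-c)$ with $c>1/2$, and $\K=CP$ by Lemma \ref{clone}(vi). This proves Theorem \ref{parity}, and with it Theorem \ref{main}.

\section{The boundary of $P$}

Recall the maps $\phi_{\lambda,\mu}\in U$ from the proof of Theorem \ref{main}. For $0\leq\lambda,\mu\leq1$ the map $\phi_{\lambda,\mu}$ is completely positive if and only if $\mu\leq1/3$, and copositive if and only if $\lambda\leq1/3$. Thus $\phi_{1/3,0}$ is an interior point of $CP$ which lies on the boundary of $P$. By Corollary \ref{local}, in a neighbourhood of this point the undistillable states are exactly the PPT states. Likewise $\phi_{1/3,1/3}$ is a limit of maps in $U$ which are neither completely positive nor copositive.

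We now show that near these two points the number of tensor factors in Corollary \ref{local} cannot be bounded. The argument is of the kind used for Werner states in \cite{DSSTT,DCLB}.

\begin{thm}\label{many}
Let $\phi_0$ be $\phi_{1/3,0}$ or $\phi_{1/3,1/3}$. For each $k$ there is a neighbourhood of $\phi_0$ in which $\phi^{\otimes k}$ is 2-copositive, and hence positive.
\end{thm}
\bp
Let $y$ be the operator on $\C^n\otimes\C^n$ which equals $1-p/3$ on $L_3\otimes L_3$ and $1$ on the other blocks. Then $C_{\phi_0}^\Gamma\geq\gamma y\geq0$ for some $\gamma>0$. The operator $y$ is separable, because on $\C^3\otimes\C^3$ we have
$$
1-p/3=4\int vv^*\otimes(1-\bar v\bar v^*)\,dv.
$$
Furthermore $y-1/3$ corresponds to a 2-positive map, since $\langle p\xi,\xi\rangle\leq2\|\xi\|^2$ when $\xi$ has rank at most $2$. Contraction with a product vector does not increase rank, so the tensor product of a separable operator and a 2-positive one is 2-positive. Hence
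$$
y^{\otimes k}-3^{-k}=\sum_{j=1}^k3^{1-j}\,1^{\otimes(j-1)}\otimes(y-1/3)\otimes y^{\otimes(k-j)}
$$
is 2-positive. It follows that $\langle (C_{\phi_0}^\Gamma)^{\otimes k}\xi,\xi\rangle\geq(\gamma/3)^k$ for all unit vectors $\xi$ of rank at most $2$, and the theorem follows by continuity.

\medskip
The same estimate applies to Corollary \ref{act}. Let $\phi$ be an interior point of $P$, so that $C_\phi^\Gamma\geq\gamma1$ for some $\gamma>0$. Let $\psi$ have Choi matrix $1-\lambda F$ on $\C^3\otimes\C^3$. For fixed $j,k$ the map $\phi^{\otimes j}\otimes\psi^{\otimes k}$ is then 2-copositive when $\lambda$ is slightly larger than $1/3$. So an interior point of $P$ cannot activate all NPT states with a bounded number of copies.

On the boundary of $P$ exact identities are available, and then both dimension three and one copy of $\psi$ suffice. For $b>1$ let $\phi_b$ be the map on $M_3$ with Choi matrix
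$$
x_b=p+\sum_{i}\Big(b\,e_{ii}\otimes e_{i+1,i+1}+b^{-1}e_{i+1,i+1}\otimes e_{ii}\Big),
$$
where the indices are taken modulo $3$. Up to normalization this is the matrix considered in \cite{st82}. Since $x_b^\Gamma$ is a direct sum of ones and positive $2\times2$ matrices, $\phi_b\in P$. The idea behind the last theorem, that PPT operations can raise the rank of a vector, is due to Ishizaka \cite{I}.

\begin{thm}\label{three}
Let $b>1$ and $\psi\colon B(H)\to B(L)$. Then $\psi$ is completely positive if and only if $\psi\otimes\phi_b^{\otimes k}$ is 2-positive for all $k\geq0$. In particular the PPT state on $\C^3\otimes\C^3$ proportional to $x_b^\Gamma$ activates every NPT state.
\end{thm}
\bp
Necessity is clear. For $r\geq2$ let $Y_r$ be the set of operators $y$, on arbitrary spaces, such that $y\otimes x_b^{\otimes k}$ is $r$-positive for all $k\geq0$. We show that each $y\in Y_r$ is $(r+1)$-positive. Since $Y_r$ is stable under $y\mapsto y\otimes x_b$, this gives $Y_r\subset Y_{r+1}$, and so $Y_2\subset CP$.

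Compressing both sides of $x_b^{\otimes k}$ to the span of the vectors $e_i^{\otimes k}$ gives $x_\beta$ with $\beta=b^k$. Thus $y\otimes x_\beta$ is $r$-positive for arbitrarily large $\beta$. A vector of rank at most $r+1$ can be written $\xi=\sum_{i=1}^3u_i\otimes v_i+\xi'$, where $\xi'$ has rank at most $r-2$. Let $(m_{ij})$ be the $3\times3$ matrix with $m_{ii}=1$, $m_{i+1,i}=-1$ and $m_{i,i+1}=0$. It has rank $2$, so the vector
$$
\eta=\sum_{ij}m_{ij}\,(u_i\otimes v_j)\otimes(e_i\otimes e_j)+\xi'\otimes(e_1\otimes e_1)
$$
has rank at most $r$ when its factors are regrouped. Hence
$$
0\leq\langle(y\otimes x_\beta)\eta,\eta\rangle=\langle y\xi,\xi\rangle+\beta^{-1}\sum_i\langle y(u_{i+1}\otimes v_i),u_{i+1}\otimes v_i\rangle.
$$
Letting $\beta\to\infty$ we get $\langle y\xi,\xi\rangle\geq0$, as required. The last statement follows by applying the first to the partial transpose of an NPT state.

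\medskip
We do not know the least $n$ for which Theorem \ref{main} holds, and in particular whether it holds for $n=3$.

\end{document}
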